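\documentclass{amsart}

\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bfa}{{\bf a}}
\newcommand{\bfb}{{\bf b}}
\newcommand{\bfc}{{\bf c}}
\newcommand{\bfe}{{\bf e}}
\newcommand{\bfr}{{\bf r}}
\newcommand{\bfv}{{\bf v}}
\newcommand{\bfw}{{\bf w}}
\newcommand{\bfx}{{\bf x}}
\newcommand{\bfz}{{\bf z}}
\newcommand{\bfC}{{\mathbb C}}
\newcommand{\bfP}{{\mathbb P}}
\newcommand{\bfR}{{\mathbb R}}
\newcommand{\bfZ}{{\mathbb Z}}
\newcommand{\barpartial}{{\overline\partial}}
\newcommand{\Td}{\mathrm{Td}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

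\begin{document}

\title{Hilbert series and asymptotic semistability without Riemann--Roch}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Futaki, Ono and Sano proved that, on a toric Fano manifold, the integral invariants obstructing asymptotic Chow semistability have the same linear span as the derivatives of the Laurent coefficients of the Hilbert series. We give a short self-contained proof of their theorem. It uses Cauchy's integral formula and geometric series, and needs neither an index theorem, nor the Calabi--Yau theorem, nor Sasakian geometry.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a Fano manifold of complex dimension $m$, polarized by $K_M^{-1}$. By a theorem of Donaldson \cite{donaldson01}, a K\"ahler metric of constant scalar curvature forces asymptotic Chow stability when the automorphism group is discrete. In the presence of holomorphic vector fields Mabuchi \cite{mabuchi04} found an obstruction to asymptotic Chow semistability, and Futaki \cite{futaki04} expressed it by $m$ integral invariants. These are defined as follows.

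Take a K\"ahler form $\omega\in c_1(M)$ and a connection $\nabla$ on the holomorphic tangent bundle whose connection matrix $\theta$ in holomorphic frames has type $(1,0)$. For a holomorphic vector field $X$, with Lie derivative $\mathcal L_X$, put
$$
\Theta=\frac{i}{2\pi}\,\barpartial\theta,\qquad L(X)=\frac{i}{2\pi}\,(\nabla_X-\mathcal L_X),
$$
and let $u_X$ be the function determined by
\begin{equation}\label{normalization}
i(X)\omega=-\barpartial u_X,\qquad \int_M u_X\,\omega^m=0 .
\end{equation}
For an invariant polynomial $\phi$ of degree $p\le m+1$ on $\mathfrak{gl}(m,\bfC)$ one sets
\begin{equation}\label{invariant}
\F_\phi(X)=\int_M \phi(L(X)+\Theta)\wedge(u_X+\omega)^{m-p+1},
\end{equation}
where only the component of top degree is integrated. Expanding the second factor gives the two-term formula of \cite{futaki04} and \cite{FOS}, multiplied by $(i/2\pi)^p$; this constant has no effect on linear spans. The number $\F_\phi(X)$ is linear in $X$ and does not depend on $\omega$ or $\nabla$ \cite{futaki04}. The obstructions are $\F_{\Td^1},\dots,\F_{\Td^m}$, where $\Td^p(A)$ is the part of degree $p$ of
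$$
\Td(A)=\det\frac{A}{1-e^{-A}}=1+\tfrac12\tr A+\cdots .
$$

When $M$ is toric, Futaki, Ono and Sano \cite[Theorem 3.2]{FOS} showed that the restrictions of $\F_{\Td^1},\dots,\F_{\Td^m}$ to the Lie algebra of the torus span the same space as the derivatives of the Laurent coefficients of the Hilbert series.\footnote{In the introduction of \cite{FOS} the list begins with $\F_{\Td^2}$. We follow the statement of their Theorem 3.2, which is also the form quoted in \cite{futaki11} and \cite{OSY}.} This extends a result of Martelli, Sparks and Yau \cite{MSY} on the leading coefficient, and it was applied in \cite{OSY} to an asymptotically Chow unstable K\"ahler--Einstein manifold. The purpose of this paper is to give an elementary proof of that theorem, which is Theorem \ref{main} below.

The proof in \cite{FOS} computes the weight of the action on $H^0(M,K_M^{-k})$ by the equivariant index theorem. It also has to identify three liftings of the torus action to $K_M$, and for this it uses the Calabi--Yau theorem and the Sasakian geometry of \cite{FOW}. Later work offers a shorter route. Ono \cite{ono11} wrote the derivative of the Hilbert series as a generating function for sums of lattice points. Futaki \cite[Section 6]{futaki11} compared these sums with the $\F_{\Td^p}$ by means of a formula of Della Vedova and Zuddas \cite{DVZ}, and Mabuchi's barycenter formula \cite{mabuchi87} then takes care of the lifting. This route still rests on the equivariant Riemann--Roch theorem. Suzuki \cite{suzuki} replaced the latter by the ordinary Riemann--Roch theorem on a compactified test configuration together with Bott's residue formula. Jin and Rubinstein \cite{JR} also compute the lattice sums by Riemann--Roch in dimension $m+1$.

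Our argument differs in two respects. First, we never lift the action. We use a connection, in general not K\"ahler, with $\tr\Theta=\omega$. It is obtained by rescaling any Hermitian metric, and it reduces the question of normalization to one line. Second, no Riemann--Roch theorem and no sheaf cohomology appear. The integrals and the lattice sums are both written as sums over the vertices of the moment polytope, and one Taylor coefficient is compared.

The two vertex formulas are classical. They are special cases of results of Bott \cite{bott} and Brion \cite{brion}, and they serve in \cite{FOS} and \cite{OSY} for computing examples. The cases we need have short direct proofs, which we include. Thus we take for granted only that \eqref{invariant} is well defined, and the standard description of a toric manifold by charts.

The plan is as follows. In section 2 we express the invariants as sums over vertices. In section 3 we do the same for the Hilbert series and prove the theorem. Section 4, which is not needed for the proof, contains an example and two remarks.

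\section{The obstructions on toric Fano manifolds}

From now on $M$ is toric, with open orbit $(\bfC^*)^m\ni\bfz$. Let $\bfv_1,\dots,\bfv_d\in\bfZ^m$ be the primitive generators of the rays of the fan, let $D_1,\dots,D_d$ be the corresponding divisors, and let
$$
P^*=\{{\bf y}\in\bfR^m\ |\ \la{\bf y},\bfv_j\ra\ge-1,\ j=1,\dots,d\}
$$
be the moment polytope. We recall the following facts, see \cite{fulton}. The letter $\bfw$ always denotes a vertex of $P^*$; it is a lattice point. The normals $\bfv_{\bfw,1},\dots,\bfv_{\bfw,m}$ of the facets through $\bfw$ form a basis of $\bfZ^m$. The dual basis $\bfe_{\bfw,1},\dots,\bfe_{\bfw,m}$ consists of the primitive vectors along the edges leaving $\bfw$. The monomials $\zeta_l=\bfz^{\bfe_{\bfw,l}}$ are coordinates on a chart $U_\bfw\cong\bfC^m$, in which $\zeta_l=0$ defines the divisor belonging to $\bfv_{\bfw,l}$. These charts cover $M$, and we write $p_\bfw$ for the origin of $U_\bfw$. Each $D_j$ is a toric manifold whose polytope is the $j$-th facet.

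Let $\mathfrak k$ be the Lie algebra of the compact torus. We identify $\mathfrak k\otimes\bfC$ with $\bfC^m$ by
$$
X_\bfc=-2\pi i\sum_{j=1}^m c_j\,z_j\frac{\partial}{\partial z_j},
\qquad\text{so that}\qquad
X_\bfc\,\bfz^\bfa=-2\pi i\la\bfa,\bfc\ra\,\bfz^\bfa .
$$
In holomorphic coordinates $L(X)$ is the matrix $\frac{i}{2\pi}(\theta(X)+\partial X^j/\partial\zeta_l)$. Hence
\begin{equation}\label{closed}
i(X)\Theta=-\barpartial L(X),
\end{equation}
and the value of $L(X_\bfc)$ at $p_\bfw$ is
$$
L_\bfw=\operatorname{diag}(\la\bfe_{\bfw,1},\bfc\ra,\dots,\la\bfe_{\bfw,m},\bfc\ra).
$$
Since $\la\bfw,\bfv_{\bfw,l}\ra=-1$ for all $l$, we have
\begin{equation}\label{fano}
\bfw=-\sum_{l}\bfe_{\bfw,l},\qquad \tr L_\bfw=-\la\bfw,\bfc\ra .
\end{equation}
We call $\bfc$ \emph{generic} if $\det L_\bfw\ne0$ for every $\bfw$.

The next lemma is the toric case of Bott's residue formula \cite{bott}. The induction in its proof is modelled on Barvinok's evaluation of exponential integrals over polytopes \cite{barvinok}.

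\begin{lemma}\label{residue}
Let $\bfc$ be generic, and let $\alpha=\alpha_0+\dots+\alpha_m$, where $\alpha_q$ is a smooth $(q,q)$-form on $M$. If $(\barpartial+i(X_\bfc))\alpha=0$, then
$$
\int_M\alpha_m=\sum_\bfw\frac{\alpha_0(p_\bfw)}{\det L_\bfw}.
$$
\end{lemma}

\begin{proof}
We prove this for all projective toric manifolds, Fano or not, by induction on $m$. The case $m=0$ is trivial. For $m\geq1$ choose $\bfa\in\bfZ^m$ with $\la\bfa,\bfc\ra\ne0$ and put $\eta=d\bfz^\bfa/\bfz^\bfa$. On the open orbit $\eta\wedge\alpha_m=0$ for reasons of degree, and contraction with $X_\bfc$ gives
\begin{equation}\label{contract}
2\pi i\la\bfa,\bfc\ra\,\alpha_m=\eta\wedge\barpartial\alpha_{m-1}.
\end{equation}
For every smooth $(m-1,m-1)$-form $\psi$ we have
$$
\int_M\eta\wedge\barpartial\psi=2\pi i\sum_j\la\bfa,\bfv_j\ra\int_{D_j}\psi .
$$
Indeed, by a partition of unity we may suppose that $\psi$ has compact support in a chart $U_\bfw$. There $\eta=\sum_l\la\bfa,\bfv_{\bfw,l}\ra\,d\zeta_l/\zeta_l$. To the $l$-th summand apply Cauchy's formula $\int_\bfC\zeta^{-1}d\zeta\wedge\barpartial f=2\pi i f(0)$ in the variable $\zeta_l$; the derivatives in the other variables integrate to zero. So \eqref{contract} yields
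$$
\la\bfa,\bfc\ra\int_M\alpha_m=\sum_j\la\bfa,\bfv_j\ra\int_{D_j}\alpha_{m-1}.
$$
As $X_\bfc$ is tangent to $D_j$, the induction hypothesis applies to $\alpha|_{D_j}$. If $\bfv_j=\bfv_{\bfw,l}$, the vertex $\bfw$ contributes $\alpha_0(p_\bfw)\la\bfe_{\bfw,l},\bfc\ra/\det L_\bfw$ to the integral over $D_j$. Thus the coefficient of $\alpha_0(p_\bfw)/\det L_\bfw$ on the right hand side is
$\sum_l\la\bfa,\bfv_{\bfw,l}\ra\la\bfe_{\bfw,l},\bfc\ra=\la\bfa,\bfc\ra$.
\end{proof}

Put $V=c_1(M)^m>0$, and define a linear form $\beta$ on $\bfC^m$ by
\begin{equation}\label{beta}
\beta(\bfc)=-\frac2V\,\F_{\Td^1}(X_\bfc).
\end{equation}

\begin{proposition}\label{vertexF}
For generic $\bfc$ and $0\le p\le m+1$,
$$
\F_{\Td^p}(X_\bfc)=\sum_\bfw\frac{\Td^p(L_\bfw)\,\bigl(\beta(\bfc)-\la\bfw,\bfc\ra\bigr)^{m-p+1}}{\det L_\bfw}.
$$
\end{proposition}

\begin{proof}
Since $K_M^{-1}$ is ample, it has a Hermitian metric with positive Chern form; let $\omega$ be this form. Any Hermitian metric on the tangent bundle, once multiplied by a suitable positive function, induces that metric on its determinant $K_M^{-1}$. Let $\nabla$ be the Chern connection of the rescaled metric. Then $\tr\Theta=\omega$.

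Write $X=X_\bfc$. Comparing the trace of \eqref{closed} with \eqref{normalization}, we see that $u_X=\tr L(X)+\kappa$ for a constant $\kappa$. By \eqref{invariant} and \eqref{normalization},
$$
2\F_{\Td^1}(X)=\int_M\bigl(\tr L(X)+m\,u_X\bigr)\,\omega^m=-\kappa V .
$$
Hence $\kappa=\beta(\bfc)$, and $u_X(p_\bfw)=\beta(\bfc)-\la\bfw,\bfc\ra$ by \eqref{fano}. The derivation $\barpartial+i(X)$ annihilates $u_X+\omega$ and the entries of $L(X)+\Theta$, by \eqref{normalization} and \eqref{closed}. So Lemma \ref{residue} applies to the integrand of \eqref{invariant}, and gives the formula.
\end{proof}

\section{The Hilbert series}

Let $\mathcal C^*=\{(\bfa,k)\in\bfR^m\times\bfR\ |\ \la\bfa,\bfv_j\ra+k\ge0\text{ for all }j\}$ be the cone over $P^*$. Its slice at height $k\ge0$ is $kP^*$, and its Hilbert series is
$$
C((\bfx,y),\mathcal C^*)=\sum_{k=0}^\infty\sigma_k(\bfx)\,y^k,
\qquad
\sigma_k(\bfx)=\sum_{\bfa\in kP^*\cap\bfZ^m}\bfx^\bfa .
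$$
The following lemma is Brion's formula \cite{brion} for $kP^*$. In the proof, the cancellation of poles and the separation argument follow Guillemin and Zara \cite[Theorems 1.1 and 1.2]{GZ}, and the expansions are those of Lawrence and Varchenko, see \cite{BHS}.

\begin{lemma}\label{vertexS}
For every integer $k\ge0$,
\begin{equation}\label{brion}
\sigma_k(\bfx)=\sum_\bfw\frac{\bfx^{k\bfw}}{\prod_l(1-\bfx^{\bfe_{\bfw,l}})}.
\end{equation}
\end{lemma}

\begin{proof}
Denote the right hand side by $R_k$. We first show that it is a Laurent polynomial. It suffices to exclude a pole along each of the irreducible hypersurfaces $H=\{\bfx^\bfe=1\}\subset(\bfC^*)^m$ with $\bfe$ primitive. The terms having a pole along $H$ come in pairs, belonging to the two ends $\bfw,\bfw'$ of an edge parallel to $\bfe$. Number the bases so that $\bfe_{\bfw,1}=\bfe=-\bfe_{\bfw',1}$ and $\bfv_{\bfw,l}=\bfv_{\bfw',l}$ for $l\ge2$. The lattice vectors $\bfw-\bfw'$ and $\bfe_{\bfw,l}-\bfe_{\bfw',l}$ $(l\ge2)$ are orthogonal to $\bfv_{\bfw,2},\dots,\bfv_{\bfw,m}$, and so lie in $\bfZ\bfe$. The sum of the pair is therefore
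$$
\frac{A}{1-\bfx^{\bfe}}+\frac{A'}{1-\bfx^{-\bfe}}=\frac{A-\bfx^\bfe A'}{1-\bfx^\bfe},
$$
where $A$ and $A'$ have no pole along $H$ and agree on $H$. Thus the pole cancels.

The coefficient of $\bfx^\bfa$ in $R_k$ may now be computed on the torus $|x_j|=e^{-r_j}$ for any generic $\bfr\in\bfR^m$ we like. There $(1-\bfx^\bfe)^{-1}$ equals $\sum_{n\ge0}\bfx^{n\bfe}$ if $\la\bfe,\bfr\ra>0$, and $-\sum_{n<0}\bfx^{n\bfe}$ if $\la\bfe,\bfr\ra<0$. So the term of $\bfw$ becomes an absolutely convergent series with exponents
\begin{equation}\label{exponents}
k\bfw+\sum_l n_l\,\bfe_{\bfw,l},\qquad n_l\in\bfZ,\qquad n_l\ge0\iff\la\bfe_{\bfw,l},\bfr\ra>0 .
\end{equation}

If $\bfa\notin kP^*$, choose $\bfr$ with $\la\bfa,\bfr\ra<\la k\bfw,\bfr\ra$ for all $\bfw$. Every exponent in \eqref{exponents} pairs with $\bfr$ to at least $\la k\bfw,\bfr\ra$, so the coefficient is $0$.

If $\bfa\in kP^*$, the coordinates $n_l=\la\bfa,\bfv_{\bfw,l}\ra+k$ of $\bfa-k\bfw$ are nonnegative at every vertex. So $\bfx^\bfa$ occurs only for the vertex at which all $\la\bfe_{\bfw,l},\bfr\ra$ are positive, that is, the unique point of $P^*$ minimizing $\la\,\cdot\,,\bfr\ra$. There its coefficient is $1$.
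\end{proof}

Let $E(k)$ be the number of lattice points of $kP^*$, and put
$$
S_k(\bfc)=\sum_{\bfa\in kP^*\cap\bfZ^m}\la\bfa,\bfc\ra .
$$
The next identity is the one that is usually derived from Riemann--Roch, compare \cite[Section 6]{futaki11}.

\begin{proposition}\label{key}
For all $\bfc\in\bfC^m$ and all integers $k\ge0$,
\begin{equation}\label{identity}
-S_k(\bfc)=\frac{2kE(k)}{V}\,\F_{\Td^1}(X_\bfc)+\sum_{p=1}^m\frac{k^{m-p+1}}{(m-p+1)!}\,\F_{\Td^p}(X_\bfc).
\end{equation}
\end{proposition}

\begin{proof}
Both sides are linear in $\bfc$, so we may assume that $\bfc$ is generic. Substitute $x_j=e^{-sc_j}$ in \eqref{brion}, with $s\ne0$ small, and multiply by $e^{sk\beta(\bfc)}$:
$$
\sum_{\bfa\in kP^*\cap\bfZ^m}e^{s(k\beta(\bfc)-\la\bfa,\bfc\ra)}
=\sum_\bfw e^{sk(\beta(\bfc)-\la\bfw,\bfc\ra)}\,\frac{\Td(sL_\bfw)}{s^m\det L_\bfw}.
$$
By Proposition \ref{vertexF}, equating the coefficients of $s$ gives
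$$
kE(k)\beta(\bfc)-S_k(\bfc)=\sum_{p=0}^{m+1}\frac{k^{m-p+1}}{(m-p+1)!}\,\F_{\Td^p}(X_\bfc).
$$
The term $p=0$ is a multiple of $\int_Mu_{X_\bfc}\omega^m=0$. The term $p=m+1$ does not depend on $k$, and the case $k=0$ shows that it vanishes. Now insert \eqref{beta}.
\end{proof}

We turn to the derivatives in the theorem. For $\bfb\in\bfC^{m+1}$ write $e^{-t\bfb}=(e^{-tb_1},\dots,e^{-tb_{m+1}})$, and let $\xi_0=(0,\dots,0,m+1)$. By \eqref{brion}, the product of the Hilbert series with $\prod_\bfw(1-\bfx^\bfw y)$ is a polynomial in $y$. Its coefficients are Laurent polynomials in $\bfx$, because the $\sigma_k$ are. Since $\la(\bfw,1),\xi_0\ra\ne0$, it follows that $t^NC(e^{-t\bfb},\mathcal C^*)$ is holomorphic in $(t,\bfb)$ near $(0,\xi_0)$, where $N$ is the number of vertices. Hence the Laurent expansion
$$
C(e^{-t\bfb},\mathcal C^*)=\sum_jC_j(\bfb)\,t^j
$$
has holomorphic coefficients and may be differentiated termwise in $\bfb$. As in \cite{FOS} we differentiate at $\xi_0$ along the hyperplane $b_{m+1}=m+1$, and obtain linear forms
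$$
dC_j(\bfc)=\frac{d}{ds}\Big|_{s=0}C_j\bigl(\xi_0+s(\bfc,0)\bigr)
$$
on $\bfC^m=\mathfrak k\otimes\bfC$.

\begin{theorem}[Futaki--Ono--Sano]\label{main}
For every toric Fano manifold $M$, the linear forms $dC_j$, $j\in\bfZ$, span the same space as the restrictions of $\F_{\Td^1},\dots,\F_{\Td^m}$ to $\mathfrak k\otimes\bfC$.
\end{theorem}

\begin{proof}
It is enough to show that the two families have the same common kernel. Fix $\bfc\in\bfC^m$. For small $t>0$ the series defining $C(e^{-t\bfb},\mathcal C^*)$ converges uniformly for $\bfb$ near $\xi_0$. Differentiating it, we get
$$
\sum_jdC_j(\bfc)\,t^j=-t\sum_{k=0}^\infty S_k(\bfc)\,q^k,\qquad q=e^{-(m+1)t}.
$$
The power series in $q$ converges for $|q|<1$. By the identity theorem, all $dC_j(\bfc)$ vanish if and only if all $S_k(\bfc)$ vanish.

If all $\F_{\Td^p}(X_\bfc)$ vanish, so do all $S_k(\bfc)$, by \eqref{identity}. Conversely, suppose that all $S_k(\bfc)$ vanish. Divide \eqref{identity} by $k^{m+1}$ and let $k\to\infty$. Since $E(k)/k^m$ tends to the volume of $P^*$, which is positive, we find $\F_{\Td^1}(X_\bfc)=0$. What is left of \eqref{identity} is a polynomial in $k$ with infinitely many zeros. Its coefficients therefore vanish, that is, $\F_{\Td^p}(X_\bfc)=0$ for $p=1,\dots,m$.
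\end{proof}

\section{An example and remarks}

\begin{example}
Let $M$ be the blow-up of $\bfC\bfP^2$ at a point. Then $V=8$, and $P^*$ has the vertices $(2,-1)$, $(0,1)$, $(-1,1)$, $(-1,-1)$. Put $\ell(\bfc)=\la(1,-2),\bfc\ra$. Summing row by row gives
$$
E(k)=(2k+1)^2,\qquad S_k(\bfc)=\frac{k(k+1)(2k+1)}{6}\,\ell(\bfc).
$$
So \eqref{identity} yields $\F_{\Td^1}=-\ell/3$ and $\F_{\Td^2}=-\ell/12$. As a check on the signs take $\bfc=(1,2)$, so that $\beta(\bfc)=-1/4$. The matrices $L_\bfw$ have the eigenvalues $(1,-1)$, $(-1,-1)$, $(1,-2)$, $(1,2)$, and the sums in Proposition \ref{vertexF} for $p=1,2$ are $1$ and $1/4$, as they should be.
\end{example}

\begin{remark}
The terms of order $k^{m+1}$ in \eqref{identity} show that $\beta$ is the barycenter of $P^*$. Thus Mabuchi's formula \cite{mabuchi87} for the Futaki invariant is a consequence of the argument. So is the vanishing of $\F_{\Td^{m+1}}$ on $\mathfrak k\otimes\bfC$, for which \cite{FOS} refers to \cite{FM}.
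\end{remark}

\begin{remark}
The space in Theorem \ref{main} has dimension at most $(m+1)/2$. To see this, define $R_k$ for all $k\in\bfZ$ by the right hand side of \eqref{brion}. From \eqref{fano} we get the reciprocity law $R_{-k-1}(\bfx)=(-1)^mR_k(\bfx^{-1})$. For generic $\bfc$ the coefficient of $s$ in $R_k(e^{-s\bfc})$ is a polynomial $f(k)$ of degree at most $m+1$, equal to $-S_k(\bfc)$ for $k\ge0$. It satisfies $f(-k-1)=(-1)^{m+1}f(k)$ and $f(0)=0$. Such polynomials form a space of dimension $\lfloor(m+1)/2\rfloor$, which therefore bounds the dimension of the span of the $S_k$. For $m=3$ this recovers, on $\mathfrak k\otimes\bfC$, the linear dependence of \cite[Theorem 6.1]{FOS}. For $m=2$ it agrees with the collinearity of quantized barycenters found in \cite{JR}.
\end{remark}

\end{document}
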